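\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\6}{\partial}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Bethe ansatz for the reduced density matrices and cluster condensation of strongly interacting one-dimensional anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the eigenproblem for the $n$-particle reduced density matrices (RDMs) of one-dimensional anyons with
zero-range $s$-wave and $p$-wave interactions in the strongly attractive limit. The solution holds for every $n$, every
particle number $N$ and arbitrary confinement. The spectrum was previously known for $n=1$ and, in the fermionic limit,
for $n=2$. We show that each RDM commutes with the conserved charges of the derivative $\delta$-function Bose gas, whose
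coupling is set by the statistics parameter $\kappa$. The natural $n$-functions are Bethe wavefunctions, and the natural
occupations are given by one explicit function of the rapidities. We prove that the Bethe equations yield the complete
spectrum, with the correct multiplicities, for all $\kappa$ outside an explicit finite set, on which the spectrum follows
by continuity. We then determine the lowest order at which off-diagonal long-range order appears. For irrational
$\kappa$ it is absent at all orders. For $\kappa=2r/d$, with $r$ and $d$ coprime, it first appears in the $d$-particle
RDM, which has exactly one macroscopic occupation. This occupation, obtained exactly at finite $N$, behaves as
$N/d^2+(d-1)(5d-1)/(12d^2)$ and describes a condensate of $d$-anyon clusters.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The wavefunction of one-dimensional anyons changes by a fractional phase when two particles pass each other. Such
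particles have now been realized with ultracold atoms \cite{KSLK24,DWHV25}. A convenient continuum model is obtained by
extending the Bose-Fermi mapping \cite{Gira60,CS99} to arbitrary statistics \cite{Gira06,WCC25,HBB25}. It describes
particles with both $s$-wave and $p$-wave contact interactions, called $sp$-anyons. At infinite attraction their
groundstate is an ideal Bose condensate dressed with statistical phases. It interpolates between free bosons and
resonant $p$-wave fermions, also known as the fermionic Tonks-Girardeau gas \cite{BEG05,GM06}.

Although this state is simple, its reduced density matrices (RDMs) are not. Ko\'scik and Sowi\'nski \cite{KS23} found
that for $p$-wave fermions the eigenvalues of all the RDMs are independent of the trap. Sabater {\it et al.} obtained
the fermionic one-particle spectrum \cite{SRAJ24} and wrote the groundstate in BCS form \cite{SRAJ25}. P\^a\c{t}u
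\cite{Patu25} extended the universality to anyons and diagonalized the one-particle RDM for arbitrary statistics.
Beyond one particle, the known spectra concern fermionic pairs. Pair condensation was identified in
Refs.~\cite{GM06,MG06}, and an approximate formula for the largest two-particle eigenvalue was given by Wong {\it et
al.} \cite{WTGBZ26}. The full two-particle spectrum of $p$-wave fermions was recently derived by Rojo-Franc\`as {\it et
al.} \cite{RMSJ26}. That derivation relies on the BCS form of the fermionic state. To our knowledge, no solution was
available for $n\ge3$ at any nonzero value of the statistics parameter, or for $n=2$ at fractional statistics.

In this work we treat all orders and all values of the statistics parameter. The key observation is that the
$n$-particle RDM is an integrable operator. It commutes with the conserved charges of $n$ bosons with derivative
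$\delta$-function interactions on a ring, the particle sector of the quantum derivative nonlinear Schr\"odinger model.
The Bethe wavefunctions of that model and its bound states on the line are known \cite{Gutk87,SMB94,BBS12}. What we add
is their relation to the anyonic RDMs, the formula for the natural occupations, and a proof of completeness. The
solutions of Refs.~\cite{Patu25,RMSJ26} are recovered as particular cases.

The solution also reveals a phenomenon that cannot be seen at the one-particle level. When the exchange phase is a
primitive $d$-th root of unity, the anyons form a condensate of clusters of $d$ particles, in the sense of Yang's
off-diagonal long-range order (ODLRO) \cite{Yang62}. The pairing of $p$-wave fermions is the case $d=2$.

The paper is organized as follows. Section~\ref{s2} recalls the groundstate and the universal eigenproblem, which is
solved in Sec.~\ref{s3}. Particular cases are discussed in Sec.~\ref{s4}, and cluster condensation in Sec.~\ref{s5}. The
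technical parts of the proofs are given in four appendices.

\section{Groundstate and reduced density matrices}\label{s2}

\subsection{Wavefunction}

The groundstate of $N$ strongly attractive $sp$-anyons is \cite{HBB25,Patu25}
\be\label{wave}
\Psi(z_1,\dots,z_N)=A_\kappa(z)\prod_{j=1}^N\phi_0(z_j)\,,\qquad
A_\kappa(z)=\prod_{j<l}e^{i\frac{\pi\kappa}{2}\,\mathrm{sgn}(z_j-z_l)}\,,
\ee
where $\phi_0$ is the lowest orbital of the trap. We take $0<\kappa\le1$, with $\kappa=1$ describing $p$-wave fermions,
and use the notation
\be
q=e^{i\pi\kappa}\,,\qquad \alpha=-i(1-q)=q\alpha^*\,,\qquad [j]=1+q+\dots+q^{j-1}\,,\qquad [j]!=[1][2]\cdots[j]\,.
\ee
We denote by $d$ the smallest positive integer with $q^d=1$, and set $d=\infty$ for irrational $\kappa$. Thus
$[j]!\ne0$ exactly when $j<d$.

\subsection{Universal form of the eigenproblem}

Let $M=N-n$. The $n$-particle RDM is
\be
\rho^{(n)}(x,x')=\binom{N}{n}\int d^Mz\;\Psi(z,x)\,\Psi^*(z,x')\,.
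\ee
This is the normalization of Ref.~\cite{RMSJ26}; the occupations of Ref.~\cite{Patu25} are larger by a factor $n!$.
Following Refs.~\cite{KS23,Patu25}, we change variables to $F(x)=\int_{-\infty}^x|\phi_0|^2$. The natural $n$-functions
then take the form
\be\label{natural}
u(x)=\frac{A_\kappa(x)}{\sqrt{n!}}\prod_{j=1}^n\phi_0(x_j)\;f\big(F(x_{(1)}),\dots,F(x_{(n)})\big)\,,
\ee
where $x_{(1)}\le\dots\le x_{(n)}$ are the ordered coordinates. The function $f$ is defined on the simplex
$\Delta_n=\{0\le x_1\le\dots\le x_n\le1\}$ and solves $\rho f=\lambda f$, with
\be\label{rho}
(\rho f)(x)=\frac{N!}{M!}\int_{\Delta_n}P(x,y)^M f(y)\,dy\,,\qquad
P(x,y)=\int_0^1 q^{\,c_x(\xi)-c_y(\xi)}\,d\xi\,.
\ee
Here $c_x(\xi)$ is the number of coordinates $x_j$ smaller than $\xi$.

The operator $\rho$ can be factorized. For $a+b=N$ define
\be\label{defK}
(K_{ab}\varphi)(x)=\int_{\Delta_b}q^{I(x,z)}\varphi(z)\,dz\,,\qquad x\in\Delta_a\,,
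\ee
where $I(x,z)$ is the number of pairs $(i,l)$ with $x_i<z_l$. Writing $P^M$ as an $M$-fold integral gives
\be\label{factor}
\rho=N!\,K_{nM}K_{nM}^\dagger=N!\,q^{-nM}K_{nM}K_{Mn}\,.
\ee
Hence $\rho$ is compact and nonnegative, and the nonzero occupations at orders $n$ and $N-n$ coincide. From now on we
assume $1\le n\le N/2$.

\section{Solution of the eigenproblem for the $n$-particle RDM}\label{s3}

Let $p_j=-i\6_j$ act in the interior of $\Delta_n$. Let $e_r(p)$ be the elementary symmetric polynomials in the $p_j$,
with generating function $\hat Q(w)=\prod_{j}(w-p_j)$. The main result of the paper consists of three statements.

\medskip
{\it (i) Natural occupations.} For every $0<\kappa\le1$ the space $L^2(\Delta_n)$ has an orthonormal basis of
eigenfunctions of $\rho$ satisfying
\be\label{joint}
\hat Q(w)f=Q(w)f\,,\qquad Q(w)=\prod_{j=1}^n(w-k_j)\,,
\ee
where $Q$ is a polynomial with real coefficients. The occupation of $f$ is positive and equals
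\be\label{occ}
\lambda=\oint\frac{d\mu}{2\pi i}\,\Phi(\mu)\,,\qquad
\Phi(\mu)=\frac{N!\,e^{\mu}}{\mu^{N+1}}\prod_{j=1}^n\frac{|\alpha|^2\mu^2}{(k_j-\alpha\mu)(k_j-\alpha^*\mu)}\,,
\ee
with a contour that encloses all the poles. If no rapidity $k_j$ vanishes, this reduces to a polynomial in the $1/k_j$,
\be\label{occpoly}
\lambda=N!\,|\alpha|^{2n}\,\big[\mu^{N-2n}\big]\,\frac{e^\mu}{Q(\alpha\mu)\,Q(\alpha^*\mu)}\,,
\ee
where $[\mu^m]$ denotes the $m$-th Taylor coefficient.

\medskip
{\it (ii) Bethe equations and completeness.} Let $d>n$. The basis functions are in one-to-one correspondence with the
monic polynomials $Q$ of degree $n$ that satisfy the Baxter-type relation \cite{Baxt72}
\be\label{TQ}
e^{iw}Q(qw)+q^{2n-N}Q(w/q)=t(w)\,Q(w)
\ee
for some entire function $t$ with $t(0)=1+q^{2n-N}$. For distinct rapidities this is the system of Bethe equations
\be\label{BAE}
e^{ik_j}\prod_{l\ne j}(qk_j-k_l)=q^{\,n-N}\prod_{l\ne j}(k_j-qk_l)\,,\qquad j=1,\dots,n\,.
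\ee
The basis function associated with $Q$ is proportional to
\be\label{bethe}
\psi_k(x)=\sum_{\pi\in S_n}\;\prod_{j<l}\frac{k_{\pi(j)}-qk_{\pi(l)}}{k_{\pi(j)}-k_{\pi(l)}}\;
\exp\Big(i\sum_{j=1}^nk_{\pi(j)}x_j\Big)\,,
\ee
understood as a limit when rapidities coincide.

\medskip
{\it (iii) Exceptional statistics.} The pairs $(\lambda,Q)$, counted with multiplicity, depend continuously on $\kappa$.
At the finitely many values of $\kappa$ with $d\le n$ they are therefore the limits of the pairs described in (ii).

\medskip
As in the one-particle solution \cite{Patu25}, the proof starts from the boundary conditions and ends with a differential
equation for the kernel. The new ingredient, needed for $n\ge2$, is a complete set of operators commuting with $\rho$.

\subsection{Boundary conditions}\label{s31}

The simplex $\Delta_a$ is a fundamental domain for the shift $\sigma x=(x_2,\dots,x_a,x_1+1)$ acting on the strip
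$x_1\le\dots\le x_a\le x_1+1$. Let $\D_a$ be the space of functions that are smooth on the closed strip and satisfy
\begin{align}
f(\sigma x)&=q^{\,a-N}f(x)\,,\label{cyc}\\
(\6_{j+1}-q\,\6_j)f&=0\quad\text{at}\quad x_j=x_{j+1}\,,\qquad j=1,\dots,a-1\,.\label{wall}
\end{align}
In Appendix~\ref{appA} we show that $K_{ab}$ gains one derivative, that it maps $\D_b$ into $\D_a$, and that $K_{Mn}$ is
injective. It follows that all the eigenvalues of $\rho$ are positive and that all its eigenfunctions belong to $\D_n$.

Equation~(\ref{cyc}) is a twisted periodic boundary condition. For $\kappa<1$, Eq.~(\ref{wall}) is the contact condition
of the derivative $\delta$-function Bose gas \cite{Gutk87,SMB94,BBS12},
\be\label{ham}
H=-\sum_{j}\6_j^2+2i\tan\Big(\frac{\pi\kappa}{2}\Big)\sum_{j<l}\delta(x_j-x_l)\,(\6_j+\6_l)\,.
\ee
This auxiliary system has $n$ particles. The total number $N$ enters only through the twist.

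\subsection{Conserved charges}\label{s32}

Appendix~\ref{appB} establishes two integration-by-parts identities, valid for all $r\ge1$:
\begin{align}
\langle\tilde f,e_r(p)f\rangle&=\langle e_r(p)\tilde f,f\rangle\,,&& f,\tilde f\in\D_n\,,\quad d>n\,,\label{sym}\\
e_r(p)K_{ab}\,\varphi&=K_{ab}\,e_r(p)\varphi\,,&&\varphi\in\D_b\,,\quad d>b\,.\label{inter}
\end{align}
Here $e_r=0$ when $r$ exceeds the number of variables.

Suppose first that $\kappa$ is irrational. Using Eq.~(\ref{inter}) for both factors in Eq.~(\ref{factor}), we find
$e_r(p)\rho f=\rho\,e_r(p)f$ for $f\in\D_n$. Each eigenspace of $\rho$ is finite dimensional and contained in $\D_n$, so
it is invariant under the $e_r(p)$. These operators commute and, by Eq.~(\ref{sym}), are Hermitian on the eigenspace.
Diagonalizing them simultaneously gives an orthonormal basis that satisfies Eq.~(\ref{joint}) with $Q$ real.

To include rational $\kappa$, consider $H_r=e_r(p)\rho^{\,n}$ for $r=1,\dots,n$. By Appendix~\ref{appA}, $\rho^{\,n}$ is a
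bounded map from $L^2(\Delta_n)$ to $C^{2n-1}(\Delta_n)$ and is a Laurent polynomial in $q$. The $H_r$ are therefore
bounded on $L^2(\Delta_n)$ and norm continuous in $\kappa$. For irrational $\kappa$ they are diagonal, with real
eigenvalues, in the basis just constructed. By continuity, $\rho,H_1,\dots,H_n$ are commuting self-adjoint operators for
every $\kappa$. On an eigenspace of $\rho$ we have $e_r(p)=\lambda^{-n}H_r$, so the basis (\ref{joint}) always exists.

Finally, let $\lambda_0>0$ not be an eigenvalue of $\rho$. The spectral projection on $\lambda>\lambda_0$ has finite rank
and is locally norm continuous in $\kappa$. On its range $\rho$ and the $H_r$ are commuting Hermitian matrices that depend
continuously on $\kappa$, and hence so does their joint spectrum. This proves (iii).

\subsection{Bethe equations and completeness}\label{s33}

Let $d>n$. The function (\ref{bethe}) is entire and symmetric in the rapidities. It satisfies Eq.~(\ref{joint}), and it
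satisfies Eq.~(\ref{wall}) because the terms related by a transposition of $j$ and $j+1$ cancel. The Hall-Littlewood
symmetrization identity [Ref.~\cite{Macd95}, Chap.~III, Eq.~(1.4)] gives
\be\label{HL}
\psi_k(0)=\sum_{\pi\in S_n}\prod_{j<l}\frac{k_{\pi(j)}-qk_{\pi(l)}}{k_{\pi(j)}-k_{\pi(l)}}=[n]!\ne0\,.
\ee
In Appendix~\ref{appC} we prove that a solution of Eqs.~(\ref{joint}) and (\ref{wall}) is determined by its value at the
origin. Every basis function is therefore proportional to some $\psi_k$, and no polynomial $Q$ occurs twice.

It remains to impose Eq.~(\ref{cyc}). Introduce the polynomial $Q_q(w)=[Q(qw)-Q(w)]/[(q-1)w]$, which obeys
$Q_q(k_j)=\prod_{l\ne j}(qk_j-k_l)$, and set
\be
\beta(w)=e^{iw}Q_q(w)-q^{2n-N-1}Q_{1/q}(w)\,.
\ee
Grouping the terms of Eq.~(\ref{bethe}) according to the rapidity that multiplies $x_1$, we obtain
\be\label{residue}
\psi_k(\sigma x)-q^{\,n-N}\psi_k(x)=\oint\frac{dw}{2\pi i}\,\frac{\beta(w)}{Q(w)}\,e^{iwx_1}\,\psi^{(w)}(x_2,\dots,x_n)\,.
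\ee
The contour encloses the roots of $Q$. The function $\psi^{(w)}$ is the $(n-1)$-particle function (\ref{bethe}) whose
rapidities are the roots $v$ of $[Q(v)-Q(w)]/(v-w)$, and it is entire in $w$. For distinct rapidities
Eq.~(\ref{residue}) is the sum over residues, and it extends to coinciding rapidities by continuity.

If $\beta/Q$ is entire, the right-hand side vanishes. Conversely, if it vanishes on the strip, it vanishes for all $x$ by
analyticity. At $x_2=\dots=x_n=0$ we have $\psi^{(w)}=[n-1]!\ne0$, and vanishing for all $x_1$ forces $\beta/Q$ to have no
poles. With $t$ defined by Eq.~(\ref{TQ}),
\be
\frac{\beta(w)}{Q(w)}=\frac{t(w)-e^{iw}-q^{2n-N}}{(q-1)w}\,.
\ee
Thus $\psi_k\in\D_n$ if and only if $Q$ satisfies the condition stated in (ii). For distinct roots the condition is
$\beta(k_j)=0$, which is Eq.~(\ref{BAE}).

Now let $Q$ be any solution, not assumed to be real. Then $\psi_k$ is a nonzero element of $\D_n$. By Eq.~(\ref{sym}) it
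is orthogonal to every basis function whose polynomial differs from $Q$. Since the basis is complete, $Q$ must be the
polynomial of one of its members. This proves (ii).

As a by-product, the Bethe states of the model (\ref{ham}) on a ring with twist $q^{n-N}$ form an orthogonal basis for
$d>n$. This is the counterpart of Dorlas's theorem for the repulsive Lieb-Liniger gas \cite{Dorl93}. Complex rapidities
are included, and no string hypothesis is used.

\subsection{Natural occupations}\label{s34}

The kernel of $\rho$ is $N!\,[\mu^M]e^{\mu P}$. Inside the simplex,
\be\label{dP}
\6_iP(x,y)=(1-q)\,q^{h_i}\,,\qquad h_i=i-1-c_y(x_i)\,,
\ee
where $h_i$ is the value of the height $h=c_x-c_y$ just to the left of $x_i$. At fixed $y$ this derivative depends only
on $x_i$, so $e^{\mu P}$ is a product of functions of the individual $x_i$. Since $h_i$ drops by one whenever $x_i$
crosses some $y_j$,
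\be\label{onebody}
(p_i-\alpha\mu)(p_i-\alpha^*\mu)\,e^{\mu P}=\Big[\alpha^2\mu^2\big(q^{h_i}-1\big)\big(q^{h_i}-q^{-1}\big)
+|\alpha|^2\mu\sum_jq^{\,i-j}\delta(x_i-y_j)\Big]e^{\mu P}\,.
\ee

Apply these operators for all $i$ and expand the product of the brackets. In a given term, remove the pairs $x_i=y_j$
fixed by $\delta$ functions; this does not change the height elsewhere. If any points remain, they describe a walk that
starts and ends at height zero, with an upward step at each $x_i$ and a downward step at each $y_j$. Its first excursion
contains a step $0\to1$ or a step $-1\to0$. For that step $h_i=0$ or $h_i=-1$, and the regular factor in
Eq.~(\ref{onebody}) vanishes. Only the term with $n$ $\delta$ functions survives. In that term $x=y$ and $P=1$, so
\be\label{pde}
\hat Q(\alpha\mu)\,\hat Q(\alpha^*\mu)\,e^{\mu P(x,y)}=|\alpha|^{2n}\mu^ne^\mu\,\delta(x-y)\,.
\ee
This identity holds for every $\kappa$.

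Through order $\mu^M$, the formal series $e_n(p)^{2M+2}/[\hat Q(\alpha\mu)\hat Q(\alpha^*\mu)]$ has coefficients that are
polynomials in the $e_r(p)$. We multiply Eq.~(\ref{pde}) by it, extract the coefficient of $\mu^M$, and integrate against
a basis function. On that function each $e_r(p)$ can be replaced by $e_r(k)$. If $e_n(k)\ne0$, the result is
Eq.~(\ref{occpoly}), that is, $\lambda=\mathrm{Res}_{\mu=0}\,\Phi$.

To derive Eq.~(\ref{occ}), let $\kappa$ be irrational. The rapidities then have two properties.
First, none of them is zero: a zero of order $m\ge1$ at the origin gives $t(0)=q^m+q^{2n-N-m}$, which equals
$1+q^{2n-N}$ only if $q^m=1$ or $q^{N-2n+m}=1$.
Second, no two of them have ratio $q$: otherwise there would be a root $k$ with $Q(qk)=0$ and $Q(k/q)\ne0$, in
contradiction with Eq.~(\ref{TQ}).
Each root $k$ thus produces two poles of $\Phi$, at $k/\alpha$ and at $k/\alpha^*=qk/\alpha$, and these are not shared
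with any other root. Substitute $\mu=w/\alpha$ near the first pole and $\mu=w/\alpha^*$ near the second. Using
$1/\alpha-1/\alpha^*=i$ and Eq.~(\ref{TQ}), we find
\be\label{cancel}
\Big(\mathop{\mathrm{Res}}_{\mu=k/\alpha}+\mathop{\mathrm{Res}}_{\mu=k/\alpha^*}\Big)\Phi
=N!\,|\alpha|^{2n}\alpha^{N-2n}\mathop{\mathrm{Res}}_{w=k}\frac{w^{2n-N-1}\,e^{w/\alpha^*}\,t(w)}{Q(qw)\,Q(w/q)}=0\,.
\ee
The contour around the origin can therefore be enlarged to enclose all the poles, which gives Eq.~(\ref{occ}). Its
right-hand side is continuous in $\kappa$ and $Q$, also when rapidities vanish. By (iii) it holds for every $\kappa$, and
the proof of (i) is complete.

\section{Particular cases}\label{s4}

\subsection{One-particle RDM}

For $n=1$ the Bethe equation gives $k=2\pi J-\pi\kappa(N-1)$ with integer $J$. A partial fraction expansion of
Eq.~(\ref{occpoly}) yields
\be
\lambda=\sum_{j=0}^{N-1}\frac{N!}{(N-j-1)!}\,\frac{(-2)^{j+1}\sin^j(\pi\kappa/2)\sin(\pi\kappa j/2)}{k^{j+1}}\,,
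\ee
which is the result of Ref.~\cite{Patu25}. The value $k=0$ occurs when $q^{N-1}=1$, and then Eq.~(\ref{occ}) gives
$\lambda=1$.

\subsection{Two-particle RDM at fractional statistics}

For $n=2$ every $0<\kappa<1$ has $d>2$. Write $k_{1,2}=\mathcal{P}/2\pm\nu$, with total momentum
$\mathcal{P}=2\pi J-2\pi\kappa(N-2)$, and set $Z=(\mathcal{P}/2)\tan(\pi\kappa/2)$. The natural functions are
$f=e^{i\mathcal{P}(x_1+x_2)/2}\chi(x_2-x_1)$. Equations~(\ref{cyc}) and (\ref{wall}) become $\chi(1-y)=(-1)^J\chi(y)$ and
$\chi'(0)=-Z\chi(0)$, so that
\begin{align}
J\ \text{even}:&\quad \chi(y)=\cos[\nu(y-\tfrac12)]\,,&&\nu\sin(\nu/2)+Z\cos(\nu/2)=0\,,\\
J\ \text{odd}:&\quad \chi(y)=\nu^{-1}\sin[\nu(y-\tfrac12)]\,,&&\cos(\nu/2)-Z\,\nu^{-1}\sin(\nu/2)=0\,.
\end{align}
Each solution $\nu^2$ is real and gives one natural function, whose occupation is given by Eq.~(\ref{occ}). Negative
values of $\nu^2$ describe bound pairs. They occur only for $\mathcal{P}>0$, a two-body counterpart of the asymmetry of
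the anyonic momentum distribution.

\subsection{Exceptional statistics and $p$-wave fermions}\label{s43}

When $d\le n$, the polynomial $Q$ may contain factors $w^d-w_0^d$. These cancel from Eq.~(\ref{TQ}), which still holds by
continuity but does not fix $w_0$. The same problem arises in the XXZ chain at roots of unity \cite{FM01}. Here the
missing equations follow from Eq.~(\ref{cancel}). At nearby irrational $\kappa$ the nonzero poles of $\Phi$ come in pairs
with ratio $q$ and opposite residues. Passing to the limit, we obtain
\be\label{orbit}
\sum_{j=0}^{d-1}\ \mathop{\mathrm{Res}}_{\mu=q^j\mu_0}\Phi=0\qquad\text{for every }\mu_0\ne0\,.
\ee

For $p$-wave fermions, $d=2$. Suppose that the roots of $Q$ are simple, and divide them into pairs $\pm2i\mu_a$ and
unpaired rapidities $k_l$. Equation~(\ref{BAE}) gives $e^{ik_l}=(-1)^{N-1}$, and Eq.~(\ref{orbit}) gives
\be\label{rich}
\mu_a\frac{E'(\mu_a)}{E(\mu_a)}=N+2-2n+\sum_l\frac{8\mu_a^2}{k_l^2+4\mu_a^2}+\sum_{b\ne a}\frac{4\mu_a^2}{\mu_a^2-\mu_b^2}\,,
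\ee
where $E=\cosh$ for even $N$ and $E=\sinh$ for odd $N$. These equations have the form of Richardson's pairing equations
\cite{Rich63}, and they apply at every order $n$. For $n=2$ the two possible types of solution are the
single-determinant and the collective states of Ref.~\cite{RMSJ26}. Equation~(\ref{rich}) then reduces to the secular
equation found there, with $\mu=\pi/\sqrt z$ in the notation of that paper.

We have proved Eqs.~(\ref{orbit}) and (\ref{rich}) as necessary conditions. For general $d\le n$ we do not claim that
every solution occurs in the spectrum, which is specified by the limit (iii). The converse is proved in the next section
for the cluster states at $n=d$.

\section{Cluster condensation}\label{s5}

\subsection{Exact cluster states}

Let $n=d$, so that $q$ is a primitive $n$-th root of unity. Define
\be
g(x)=\int_0^1q^{\,c_x(\xi)}d\xi=1+(1-q)\sum_{j=1}^nq^{j-1}x_j\,,\qquad
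E(\mu)=\frac1n\sum_{j=0}^{n-1}q^{-jM}e^{q^j\mu}=\sum_{\substack{l\ge0\\ l\equiv M\ (\mathrm{mod}\ n)}}\frac{\mu^l}{l!}\,.
\ee
We now show that for every nonzero solution of
\be\label{secular}
\mu E'(\mu)=M\,E(\mu)
\ee
the function $\chi_\mu(x)=E\big(\mu g(x)\big)$ is an eigenfunction of $\rho$, with occupation
\be\label{clusterocc}
\lambda(\mu)=N!\sum_{l=1}^{\lfloor M/n\rfloor}\frac{l}{(M-ln)!\;\mu^{(l+1)n}}\,.
\ee

Since $\6_{j+1}g=q\,\6_jg$ and $g(\sigma x)=q^{-1}g(x)$, we have $\chi_\mu\in\D_n$. It satisfies Eq.~(\ref{joint}) with
$Q(w)=w^n-(\alpha\mu)^n$. For $d=n$ the identity (\ref{sym}) acquires a boundary term. Appendix~\ref{appB} shows that this
term vanishes when both functions obey
\be\label{robin}
\int_0^1(\6_1f)(y,\dots,y)\,dy=M(1-q)\,f(0,\dots,0)\,.
\ee

All the eigenfunctions of $\rho$ obey this condition. Indeed, at $x=(y,\dots,y)$ we have $P(x,y')=g^*(y')$, and
Eq.~(\ref{dP}) gives $\int_0^1\6_1P\,dy=(1-q)g^*(y')$; inserting these in Eq.~(\ref{rho}) gives Eq.~(\ref{robin}) for
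$\rho f$. For $\chi_\mu$ the condition is Eq.~(\ref{secular}), because $g=1$ on the diagonal. Consequently $\chi_\mu$ is
orthogonal to all the basis functions with a different polynomial. It is a combination of those with the same $Q$, and
by (i) these share one occupation. Evaluating Eq.~(\ref{occpoly}) gives Eq.~(\ref{clusterocc}). For $n=2$ this is the
collective spectrum of Ref.~\cite{RMSJ26}.

Equation~(\ref{secular}) has exactly one positive solution $\mu_*$. To see this, note that
$\mu^{-M}(\mu E'-ME)=\sum_l(l-M)\mu^{l-M}/l!$ increases from $-\infty$ to $+\infty$ on the positive axis. For large $N$,
$\mu_*$ is exponentially close to $M$ (Appendix~\ref{appD}). The function $\chi_{\mu_*}$ is a sum over the cyclic shifts
of $e^{\mu_*g}$, and
\be
\big|e^{\mu_*(g-1)}\big|=\exp\Big(-\mu_*\sum_{j=1}^{n-1}\big[1-\cos(j\pi\kappa)\big](x_{j+1}-x_j)\Big)\,.
\ee
It therefore describes $n$ anyons bound within a few interparticle spacings, with a delocalized center of mass. Its
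rapidities lie on a circle, like those of the bound states of the model (\ref{ham}) on the line \cite{BBS12}.

\subsection{Off-diagonal long-range order}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the occupations of the $n$-particle RDM. In Appendix~\ref{appD} we prove that, for
fixed $n$ and $\kappa$ and $N\to\infty$,
\begin{align}
n<d:&\qquad\lambda_1=O(1)\,,\label{noODLRO}\\
n=d:&\qquad\lambda_1=\lambda(\mu_*)=\frac{N}{d^2}+\frac{(d-1)(5d-1)}{12\,d^2}+o(1)\,,\qquad\lambda_2=O(1)\,.\label{ODLRO}
\end{align}
For irrational $\kappa$ there is thus no macroscopic occupation at any fixed order. For $\kappa=2r/d$, with $r$ and $d$
coprime, ODLRO first appears at order $d$, and the condensate is not fragmented. Its occupation is a fraction $1/d$ of the
$N/d$ clusters that can be formed, independently of $r$.

For $d=2$, Eq.~(\ref{ODLRO}) gives $N/4+3/16$, in agreement with Refs.~\cite{WTGBZ26,RMSJ26}. At $\kappa=2/3$ the gas has a
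condensate of triples with $\lambda_1\simeq N/9+7/27$. At $\kappa=1/2$ it has a condensate of quadruples with
$\lambda_1\simeq N/16+19/64$. Equation~(\ref{natural}) also applies to the time-dependent orbital that follows a change of
the trap. All these occupations are therefore conserved during the free expansion and the breathing oscillations studied
in Ref.~\cite{Patu25}.

\section{Conclusions}

We have shown that the groundstate RDMs of strongly attractive $sp$-anyons are diagonalized, at every order, by the Bethe
ansatz of the derivative $\delta$-function Bose gas. The natural occupations are an explicit function of the rapidities.
The Bethe equations classify the spectrum completely whenever the order $d$ of the exchange phase exceeds $n$, and the
finitely many remaining cases are their limits. The lowest order with ODLRO is $n=d$, where the condensate wavefunction
and its occupation are known exactly at finite $N$.

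Two problems remain open. One is to decide which solutions of the limiting equations of Sec.~\ref{s43} occur for general
$d\le n$. The other is to analyze the Bethe equations when $n$ is proportional to $N$, which would give the
entanglement entropy between two macroscopic groups of anyons.

\appendix

\section{Derivation of the boundary conditions}\label{appA}

A function $\varphi$ on $\Delta_b$ is extended to the strip by $\varphi(\sigma z)=q^{-a}\varphi(z)$, which is
Eq.~(\ref{cyc}) for $b$ variables. The exponent in Eq.~(\ref{defK}) is extended by
$I(x,z)=\sum_{i,l}\lceil z_l-x_i\rceil$. Then $I(x,\sigma z)=I(x,z)+a$ and $I(\sigma x,z)=I(x,z)-b$.

The second relation shows that $K_{ab}\varphi$ satisfies Eq.~(\ref{cyc}). The first shows that the integrand of
Eq.~(\ref{defK}) is invariant under $z\to\sigma z$, so that the interval $[0,1]$ can be replaced by any interval of unit
length. After applying a power of $\sigma$, any point $x$ of the closed strip has $x_a<x_1+1$. We can then choose the
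interval to contain all the $x_i$ in its interior. For continuous $\varphi$, differentiation gives
\be\label{dK}
\6_i(K_{ab}\varphi)(x)=(1-q)\,q^{i-1}\int_{\Delta_{b-1}}q^{I(x,z')}\,\varphi(z'\cup x_i)\,dz'\,,
\ee
where $z'\cup x_i$ is the ordered list obtained by inserting $x_i$ into $z'$. At $x_i=x_{i+1}$ the integrals for $i$ and
$i+1$ coincide. This proves Eq.~(\ref{wall}).

The right-hand side of Eq.~(\ref{dK}) is a finite sum of integrals of $\varphi$ over products of simplices, whose
endpoints are the $x_j$ and the ends of the interval. After an affine change of the integration variables, each term is a
polynomial in $x$ times an integral of $\varphi$ at arguments affine in $x$. Hence $K_{ab}$ maps $C^m$ boundedly into
$C^{m+1}$, up to the boundary. Its kernel is bounded, so it also maps $L^2$ boundedly into $C^0$. In each case it is a
polynomial in $q$ with bounded coefficients. An eigenfunction with $\lambda>0$ equals $\lambda^{-m}\rho^mf$ for every $m$,
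and therefore belongs to $\D_n$.

Finally, since $M\ge n$, iterating Eq.~(\ref{dK}) gives
\be
\6_1\cdots\6_n(K_{Mn}f)(z)=(1-q)^nq^{n(n-1)/2}f(z_1,\dots,z_n)\,.
\ee
By density this holds in the sense of distributions for all $f\in L^2$. Thus $K_{Mn}$ is injective, and so is $\rho$.

\section{Integration by parts}\label{appB}

\subsection{Symmetry of the charges}

Fix $f,\tilde f\in\D_n$. To organize the boundary terms we use words made of letters $X(y)$, $L(y)$ and $R(y)$, whose
arguments lie in $[0,1]$ and do not decrease from left to right. For a word $W$ of $n$ letters with arguments
$y_1,\dots,y_n$, let $\langle W\rangle$ be the value of $\tilde f^*f$ at that point, with $\6_j$ applied to $\tilde f^*$ if
the $j$-th letter is $L$ and to $f$ if it is $R$. Words of any other length are assigned the value zero. All the series
below are therefore finite sums.

The product rule, Eq.~(\ref{wall}) and Eq.~(\ref{cyc}) give
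\be\label{rules}
X'=L+R\,,\qquad XR=q\,RX\,,\qquad XL=q^{-1}LX\,,\qquad\langle X(0)W\rangle=\langle WX(1)\rangle\,.
\ee
In the two exchange rules the letters are adjacent and have the same argument. These rules hold inside any word, because
the boundary conditions can be differentiated with respect to the remaining variables. They imply
\be
(X^j)'=[j]\,\big(RX^{j-1}+X^{j-1}L\big)\,.
\ee
For $d>n$ we may define the $q$-exponential \cite{GR04}
\be\label{V}
V=\sum_{j=0}^n\frac{(-X)^j}{[j]!}\,,\qquad\text{which satisfies}\qquad V'+RV+VL=0
\ee
up to words of length $n+1$.

Let $s$ be a parameter. Let $G_R(y,y')$ and $G_L(y,y')$ be the ordered exponentials of $sX+R$ and $sX-L$ over $[y,y']$,
with arguments increasing to the right. By construction,
\be
\langle G_R(0,1)\rangle=\int_{\Delta_n}\tilde f^*\prod_j(s+\6_j)f\,,\qquad
\langle G_L(0,1)\rangle=\int_{\Delta_n}f\prod_j(s-\6_j)\tilde f^*\,.
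\ee
Equation~(\ref{V}) gives
\be\label{gauge}
\frac{d}{dy}\big[G_R(0,y)\,V(y)\,G_L(y,1)\big]=G_R(0,y)\,\big(V'+RV+VL\big)\,G_L(y,1)=0\,.
\ee
Hence $G_L(0,1)=V(0)^{-1}G_R(0,1)V(1)$, where the inverse is a power series in $X(0)$. By the last rule in
Eq.~(\ref{rules}) the two factors of $V$ cancel inside the bracket, so $\langle G_L\rangle=\langle G_R\rangle$. Comparing
powers of $s$ proves Eq.~(\ref{sym}).

For $d=n$ we stop the sum in Eq.~(\ref{V}) at $j=n-1$. Then
$V'+RV+VL=(-1)^{n-1}(RX^{n-1}+X^{n-1}L)/[n-1]!$, which already has $n$ letters. The same argument now gives
\be
\langle G_R\rangle-\langle G_L\rangle=\frac{(-1)^{n-1}}{[n-1]!}\int_0^1\big(\tilde f^*\6_1f+f\,\6_n\tilde f^*\big)(y,\dots,y)\,dy\,.
\ee
On the diagonal $\6_jf=q^{j-1}\6_1f$. Since $[n]=0$, both $f$ and $\tilde f$ are constant along the diagonal, and
$\6_n\tilde f^*=q\,(\6_1\tilde f)^*$ there. If both functions obey Eq.~(\ref{robin}), the integral equals
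$M[(1-q)+q(1-q^{-1})]\tilde f^*(0)f(0)=0$. So Eq.~(\ref{sym}) holds in this case too.

\subsection{Intertwining relation}

Fix $\varphi\in\D_b$ and $x\in\Delta_a$. We now use words with $b$ letters $X$ or $R$, which refer to $\varphi$ alone
(there is no letter $L$), together with markers $S$ placed at $x_1,\dots,x_a$. Each marker contributes a factor $q$ for
every letter to its right, so $SX=qXS$ at equal arguments. The rule $\langle X(0)W\rangle=\langle WX(1)\rangle$ remains
valid, because the factor $q^a$ from the markers compensates the twist $q^{-a}$.

Let $G_0$ be the ordered exponential of $sX$. Then
\be
s^bK_{ab}\varphi=\langle G_0SG_0\cdots SG_0\rangle\,,\qquad
K_{ab}\prod_l(s+\6_l)\varphi=\langle G_RSG_R\cdots SG_R\rangle\,,
\ee
where the exponentials run over the intervals between consecutive markers. In the first expression, $\6/\6x_i$ replaces
the $i$-th marker by $s(XS-SX)=s(1-q)XS$. With $Y=[1+(1-q)X]S$ we therefore have
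\be\label{Y}
s^{b-a}\prod_i(s+\6_i)K_{ab}\varphi=\langle G_0YG_0\cdots YG_0\rangle\,.
\ee

For $d>b$ define $V$ as in Eq.~(\ref{V}), with the sum running up to $b$. Equation~(\ref{gauge}) with $L=0$ gives
$G_R(y,y')=V(y)G_0(y,y')V(y')^{-1}$. The definition of $V$ also gives $V(qX)=[1+(1-q)X]V(X)$, and hence $V^{-1}SV=Y$. It
follows that
\be
\langle G_RSG_R\cdots SG_R\rangle=\langle V(0)\,G_0YG_0\cdots YG_0\,V(1)^{-1}\rangle=\langle G_0YG_0\cdots YG_0\rangle\,.
\ee
Comparing with Eq.~(\ref{Y}) and collecting powers of $s$ proves Eq.~(\ref{inter}).

\section{Uniqueness of the Bethe wavefunction}\label{appC}

Let $d>n$, and let $f$ be a smooth solution of Eqs.~(\ref{joint}) and (\ref{wall}). We show that $f(0)=0$ implies $f=0$.
The argument is an elementary version of the Hecke-algebra method used for the $\delta$-function gas \cite{EOS06}.

Setting $w=p_j$ in Eq.~(\ref{joint}) gives $Q(p_j)f=0$ for each $j$. So $f$ is an exponential polynomial, and it is
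determined by the linear functional $\Lambda(U)=\big(U(p)f\big)(0)$ on polynomials $U$. For symmetric $U$ we have
$\Lambda(U)=U(k)f(0)$.

Let $\mathcal{W}$ be the span of the polynomials $(p_{j+1}-qp_j)U$, with $U$ symmetric in $p_j$ and $p_{j+1}$. Such a $U$
is a polynomial in $p_j+p_{j+1}$, the other $p_l$, and $e_2(p)$. The operator $e_2(p)$ acts on $f$ as a number, and the
others are tangential to the wall $x_j=x_{j+1}$. By Eq.~(\ref{wall}), $\Lambda$ vanishes on $\mathcal{W}$. It is therefore
enough to prove that every polynomial is congruent to a symmetric one modulo $\mathcal{W}$.

We use induction on $n$, the case $n=1$ being trivial. By the induction hypothesis, any polynomial is congruent to one
that is symmetric in $p_2,\dots,p_n$. The latter is a sum of powers of $p_1$ multiplied by fully symmetric polynomials.
Since $\mathcal{W}$ is stable under multiplication by symmetric polynomials, only the powers of $p_1$ need to be
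considered. Introduce the power series $v_j=(1-q\zeta p_j)/(1-\zeta p_j)$ in $\zeta$. Then
\be
v_jv_{j+1}-(1+q)v_j+q=\frac{(1-q)\,\zeta\,(p_{j+1}-qp_j)}{(1-\zeta p_j)(1-\zeta p_{j+1})}\equiv0\pmod{\mathcal{W}}\,,
\ee
and this remains true after multiplication by a function of the other variables. Applying the relation for
$j=n-1,\dots,1$ in turn, we obtain
\be
v_1v_2\cdots v_n\equiv[n]\,v_1-q\,[n-1]\pmod{\mathcal{W}}\,.
\ee
The left-hand side is symmetric, and for $m\ge1$ the coefficient of $\zeta^m$ on the right is $(1-q)[n]\,p_1^m$. Since
$(1-q)[n]\ne0$, the claim follows.

\section{Large-$N$ behavior of the occupations}\label{appD}

In this appendix $n\le d$ and $\kappa$ are fixed, and $c>0$ denotes a constant that depends only on them. We use the
Schur bound: the norm of a Hermitian integral operator with kernel $T$ is at most $\sup_x\int|T(x,y)|\,dy$.

\subsection{Orders $n<d$}

The height $h=c_x-c_y$ is a step function on the circle with $\max h-\min h\le n$. Hence $q^h$ takes at most $n+1$
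values, and distinct values differ by at least some $\delta>0$ that depends only on $n$ and $\kappa$. Let $1-\ell$ be the
measure of the set on which $q^h$ takes its most frequent value, so that $1-\ell\ge1/(n+1)$. Then
\be\label{Pbound}
1-|P|^2=\frac12\iint\big|q^{h(\xi)}-q^{h(\xi')}\big|^2d\xi\,d\xi'\ge\delta^2\ell(1-\ell)\,,\qquad\text{so}\qquad|P|\le e^{-c\ell}\,.
\ee

Suppose that the most frequent value is taken at a single height $h_*$. This is always the case for $n<d$. Extending the
labels by $y_{j+n}=y_j+1$, we have
\be
n\ell\ge\int_0^1|h-h_*|\,d\xi=\sum_{j=1}^n|x_j-y_{j-h_*}|\,.
\ee
Summing over $|h_*|\le n$, the contribution of these configurations to the Schur bound for $\rho$ is at most
\be\label{single}
N^n\,(2n+1)\Big(\frac{2n}{cM}\Big)^n=O(1)\,.
\ee
This proves Eq.~(\ref{noODLRO}).

\subsection{The second occupation for $n=d$}

We compare $\rho$ with the rank-one operator with kernel $\rho_1(x,y)=(N!/M!)\,[g(x)g^*(y)]^M$. This makes rigorous, and
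extends to $d>2$, the long-distance factorization used for fermion pairs in Refs.~\cite{GM06,WTGBZ26}.

Let $I_x$ be the shortest arc of the circle that contains all the $x_j$. The function $q^{c_x}$ takes $n$ distinct values
on the $n$ gaps, so the argument leading to Eq.~(\ref{Pbound}) gives $|g(x)|\le e^{-c|I_x|}$. The set of $y$ with
$|I_y|\le\epsilon$ has measure $O(\epsilon^{n-1})$. Its subset on which $I_y$ meets $I_x$ has measure
$O\big((\epsilon+|I_x|)\epsilon^{n-1}\big)$. Let $\mathcal{S}$ be the set of $(x,y)$ for which the two arcs are disjoint
and $|I_x|+|I_y|<1/2$.

Outside $\mathcal{S}$ we bound the two kernels separately. For $\rho_1$, either the kernel is exponentially small or the
arcs meet. The latter case contributes
$O\big(N^ne^{-cM|I_x|}(M^{-1}+|I_x|)M^{1-n}\big)=O(1)$ to the Schur bound. For $\rho$, the configurations not covered by
Eq.~(\ref{single}) are those in which the most frequent value is taken at two heights, which must differ by $n$. The
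$x_j$ and the $y_j$ then span two disjoint arcs of total length $\ell$. If $\ell<1/2$ the configuration belongs to
$\mathcal{S}$, and otherwise the kernel is exponentially small.

Inside $\mathcal{S}$, let $\omega_x$ and $\omega_y$ be the constant values of $q^{c_x}$ outside $I_x$ and of $q^{c_y}$
outside $I_y$. The product $(q^{c_x}-\omega_x)(q^{c_y}-\omega_y)^*$ vanishes identically. Integrating it gives
\be
\big|P-g(x)g^*(y)\big|=|g(x)-\omega_x|\,|g(y)-\omega_y|\le4\,|I_x|\,|I_y|\,.
\ee
Both $|P|$ and $|g(x)g(y)|$ are at most $e^{-c(|I_x|+|I_y|)}$, and therefore
\be
|\rho(x,y)-\rho_1(x,y)|\le4MN^n\,|I_x|\,|I_y|\,e^{-c(M-1)(|I_x|+|I_y|)}\,.
\ee
The integral over $y$ is $O(1)$, uniformly in $x$. Thus $\|\rho-\rho_1\|=O(1)$, and the min-max principle gives
$\lambda_2=O(1)$.

\subsection{The cluster occupation}

From the definition of $E$,
\be
n\,e^{-\mu}(\mu E'-ME)=\mu-M+\sum_{j=1}^{n-1}q^{-jM}(q^j\mu-M)\,e^{(q^j-1)\mu}\,.
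\ee
For real $\mu$ with $|\mu-M|\le1$ the sum is exponentially small. Hence $\mu_*-M$ is exponentially small. All the terms in
Eq.~(\ref{clusterocc}) are positive, so replacing $\mu_*$ by $M$ causes an exponentially small relative error. With
$\tau_m=M!/[(M-m)!\,M^m]$ we obtain
\be\label{lamM}
\lambda(M)=\frac{N!}{M!\,M^n}\;\frac1{n^2}\sum_{\omega^n=1}\ \sum_{m=0}^Mm\,\tau_m\,\omega^m\,.
\ee

For $\omega=1$ the inner sum telescopes to $M$, because $m\tau_m=M(\tau_m-\tau_{m+1})$ with $\tau_{M+1}=0$. For
$\omega\ne1$,
\be
\sum_mm\,\tau_m\,\omega^m=\omega\int_0^\infty u\,e^{-u}\Big(1+\frac{\omega u}{M}\Big)^{M-1}du\ \longrightarrow\
\frac{\omega}{(1-\omega)^2}=-\frac1{|1-\omega|^2}\,.
\ee
The limit follows from dominated convergence, since $|1+\omega v|e^{-v}\le e^{-cv}$ for all $v\ge0$. We also have
$\sum_{\omega\ne1}|1-\omega|^{-2}=(n^2-1)/12$ and $N!/(M!M^n)=1+n(n+1)/(2M)+O(M^{-2})$. Equation~(\ref{lamM}) then gives
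\be
\lambda(\mu_*)=\frac1{n^2}\Big[N-n+\frac{n(n+1)}2-\frac{n^2-1}{12}\Big]+o(1)
=\frac N{n^2}+\frac{(n-1)(5n-1)}{12\,n^2}+o(1)\,.
\ee
Since $\lambda_2=O(1)$, this is the largest occupation for all sufficiently large $N$. This proves Eq.~(\ref{ODLRO}).

\end{document}
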